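\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbb{K}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Free curves, Eigenschemes and Tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^2$ be a reduced curve of degree $N$, and let $\delta$ be a
derivation of degree $r$ which is tangent to $C$ and has a finite eigenscheme
$\Gamma$. Di Gennaro, Ilardi, Mir\'o-Roig, Schenck and Vall\`es proved that $C$
is free with exponents $(r,N-r-1)$ exactly when it contains $\Gamma$, and deduced
a freeness criterion for curves built from a pencil. We give a short,
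self-contained proof of both results. It rests on the observation that $\delta$
and the Euler derivation span the tangent plane at a general point of the cone
over $C$. Saito's criterion, the Hilbert--Burch theorem and sheaves are not
needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of when the derivations tangent to a reduced
plane curve form a free module. The question goes back to Saito \cite{S}, who
characterized free divisors by means of a determinant. For a curve in $\PP^2$ his
criterion asks for two tangent derivations besides the Euler derivation. Often
geometry supplies only one, as happens for a union of members of a pencil.
Di Gennaro, Ilardi, Mir\'o-Roig, Schenck and Vall\`es \cite{DIMSV} showed how to
test freeness with this one derivation, through its eigenscheme. Our purpose is
to prove their theorem using only linear algebra, unique factorization and the
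Nullstellensatz.

\subsection{Algebraic preliminaries}
Throughout, $R=\kk[x,y,z]$, where $\kk$ is algebraically closed of characteristic
zero. We identify a derivation $\theta=Q_1\partial_x+Q_2\partial_y+Q_3\partial_z$
with the vector $(Q_1,Q_2,Q_3)\in R^3$, so that $\theta(F)=\nabla F\cdot\theta$.
It has degree $r$ if all the $Q_i$ lie in $R_r$. Its value at $p\in\kk^3$ is
written $\theta_p$. The Euler derivation is $\delta_E=(x,y,z)$. We write
$u\wedge v$ for the cross product, so that $\det(u,v,w)=(u\wedge v)\cdot w$.

\begin{dfn}
For a reduced form $F$ of positive degree, put
\[
\Der(F)=\{\theta\in R^3 \mid \theta(F)\in (F)\}.
\]
The curve $V(F)$ is \emph{free with exponents $(r,s)$} if
$\Der(F)\simeq R(-1)\oplus R(-r)\oplus R(-s)$ as a graded module. We do not
require $r\le s$.
\end{dfn}

The summand $R(-1)$ accounts for $\delta_E$, which lies in $\Der(F)$ by Euler's
formula.

\begin{dfn}
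The \emph{eigenscheme} of a homogeneous derivation $\delta$ is the subscheme
$\Gamma\subset\PP^2$ cut out by the three entries of $\delta_E\wedge\delta$. Its
ideal $I_\Gamma$ is the saturation of the ideal generated by these entries.
\end{dfn}

\subsection{History and Techniques for the Eigenscheme Criterion}
Two forms $f$ and $g$ determine the \emph{canonical derivation}
$\delta_{f,g}=\nabla f\wedge\nabla g$. Vall\`es \cite{V} used it to find free
curves in pencils with a smooth base locus. The main theorem of \cite{DIMSV}
allows a singular base locus, and puts no restriction on the type of the
singularities.

\begin{thm}[{\cite[Theorem 3.6]{DIMSV}}]\label{pencil}
Let $f$ and $g$ be coprime reduced forms of positive degrees $n$ and $m$, with
$V(\nabla f\wedge\nabla g)$ finite, and let $\Gamma$ be the eigenscheme of
$\delta_{f,g}$. Write $\operatorname{lcm}(n,m)=an=bm$, and let $F_k$ be a product
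of $k\ge2$ members of the pencil spanned by $f^a$ and $g^b$. For a reduced factor
$F$ of $F_k$ of degree $N>n+m-1$,
\[
V(F)\text{ is free with exponents }(n+m-2,\,N-n-m+1)
\iff F\in I_\Gamma .
\]
\end{thm}

In \cite{DIMSV} the reducedness of $F$ is part of the definition of freeness.
Theorem~\ref{pencil} is deduced there from a criterion for an arbitrary
derivation \cite[Theorem 2.5]{DIMSV}, which is Theorem~\ref{criterion} below. In
one direction, the original proof writes $F$ as a determinant using the
Hilbert--Burch resolution of $\Gamma$, shows through a system of cofactor
equations that the new column is a tangent derivation, and applies Saito's
criterion. In the other direction it exchanges the given derivation into a basis,
with two cases according to the order of the exponents, and applies Saito's
criterion again. The extensions to $\PP^n$ in \cite{DM} and to weighted
projective spaces in \cite{MN} are also built on Saito's criterion.

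A second line of work starts with du Plessis and Wall \cite{dPW}, who studied the
map $\theta\mapsto\det(\delta_E,\delta,\theta)/F$ on Jacobian syzygies. For
$\delta$ of minimal degree, Dimca \cite{D} used this map to detect freeness
numerically, and its image is the Bourbaki ideal of \cite[Theorem 5.1]{DS1}.
Dimca and Sticlaru \cite[Remark 5.1]{DS2} identified that ideal with
$I_\Gamma:(F)$ when $2\deg\delta<\deg F$. Andrade and Fern\'andez-P\'erez
\cite[Theorem 5.11]{AF} proved the corresponding equality of schemes in every
degree. They also recover the criterion in minimal degree from formulas for the
Tjurina number and the Bourbaki degree \cite[\S3.2]{AF}.

These are the results closest to our argument, and the exact sequence
\eqref{seq} below is a form of the Bourbaki sequence that appears in them. We
claim neither the sequence nor the theorems as new. Our contribution is the
route. We obtain \eqref{seq} first, from the definitions, by looking at a tangent
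plane. One implication then holds because the sequence splits, and the other by
counting dimensions in a single degree. This removes both appeals to Saito's
criterion, the cofactor equations, and the basis exchange with its cases. No
Tjurina numbers or Chern classes take their place, and no result of the papers
above is used.

\section{First Key Tool: The Determinant Map}

In this section $\delta$ is a derivation of degree $r\ge0$ whose eigenscheme
$\Gamma$ is finite. We study the $R$-linear map
\[
\omega\colon R^3\longrightarrow R,\qquad
\omega(\theta)=\det(\delta_E,\delta,\theta)=(\delta_E\wedge\delta)\cdot\theta ,
\]
which raises degrees by $r+1$. Its kernel and image are well known, and are
usually obtained from the Hilbert--Burch theorem. The following form of Gauss's
lemma gives both.

\begin{lem}\label{gauss}
Let $A$ be a unique factorization domain and let $u,v\in A^3$. If the entries of
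$u\wedge v$ have greatest common divisor $1$, then
$\{w\in A^3\mid\det(u,v,w)=0\}=Au\oplus Av$.
\end{lem}

\begin{proof}
As $u\wedge v\neq0$, the vectors $u$ and $v$ are independent. So $\det(u,v,w)=0$
means that $w=\alpha u+\beta v$ with $\alpha,\beta$ in the fraction field of $A$.
Then $\alpha(u\wedge v)=w\wedge v$ and $\beta(u\wedge v)=u\wedge w$ lie in $A^3$.
In lowest terms, the denominators of $\alpha$ and $\beta$ therefore divide every
entry of $u\wedge v$, so they are units.
\end{proof}

\begin{lem}\label{kerim}
We have $\ker\omega=R\delta_E\oplus R\delta$ and $\im\omega=I_\Gamma$.
\end{lem}

\begin{proof}
The entries of $\delta_E\wedge\delta$ have no common factor, since $\Gamma$
contains no curve. So Lemma~\ref{gauss} gives the kernel.

By definition $I_\Gamma$ is the saturation of $\im\omega$. Choose a line
$V(\ell)$ missing $\Gamma$. Modulo $\ell$, the entries of $\delta_E\wedge\delta$
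are binary forms with no common zero on this line, so Lemma~\ref{gauss} also
applies over $R/(\ell)$. Hence, if $\ell h=\omega(\theta)$, then
$\theta=\alpha\delta_E+\beta\delta+\ell\theta'$ with $\alpha,\beta\in R$ and
$\theta'\in R^3$, and therefore $h=\omega(\theta')$. Every $h\in I_\Gamma$
satisfies $\ell^jh\in\im\omega$ for some $j$, and so lies in $\im\omega$.
\end{proof}

The next lemma is the heart of the proof. In the language of foliations, it is
the classical fact that along an invariant curve $V(F)$ the defining $1$-form is
proportional to $dF$ (compare \cite[Definition 3.1]{AF}).

\begin{lem}\label{tangent}
Let $F$ be a reduced form with $\delta\in\Der(F)$. Then
\[
\Der(F)=\{\theta\in R^3\mid\omega(\theta)\in(F)\}.
\]
\end{lem}

\begin{proof}
Let $U\subset\kk^3$ be the set of vectors representing smooth points of $V(F)$
outside $\Gamma$. Only finitely many points of the curve are excluded, so $U$ is
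dense in the cone $\{F=0\}$. As $F$ is reduced, a polynomial lies in $(F)$ if and
only if it vanishes on $U$.

Let $p\in U$. The vectors $(\delta_E)_p$ and $\delta_p$ lie in the tangent plane
$T_p=\{v\mid\nabla F(p)\cdot v=0\}$. They are independent, because $p$ represents
a point outside $\Gamma$. So they span $T_p$, and for every $\theta\in R^3$
\[
\theta(F)(p)=0\iff\theta_p\in T_p\iff\omega(\theta)(p)=0.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 2.5]{DIMSV}}]\label{criterion}
Let $\delta$ be a derivation of degree $r$ with finite eigenscheme $\Gamma$, and
let $F$ be a reduced form of degree $N\ge r+1$ with $\delta\in\Der(F)$. Then
\[
V(F)\text{ is free with exponents }(r,N-r-1)\iff F\in I_\Gamma .
\]
\end{thm}

\begin{proof}
Put $s=N-r-1$. By Lemmas~\ref{kerim} and~\ref{tangent}, the sequence of graded
modules
\begin{equation}\label{seq}
0\longrightarrow R(-1)\oplus R(-r)\xrightarrow{\ (\delta_E,\,\delta)\ }\Der(F)
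\xrightarrow{\ \omega\ }\bigl(I_\Gamma\cap(F)\bigr)(r+1)\longrightarrow0
\end{equation}
is exact. If $F\in I_\Gamma$, the last module is $(F)(r+1)\simeq R(-s)$. The
sequence then splits, and $\Der(F)\simeq R(-1)\oplus R(-r)\oplus R(-s)$.

Conversely, given such an isomorphism, taking dimensions in degree $s$ in
\eqref{seq} yields
\[
\dim_\kk\bigl(I_\Gamma\cap(F)\bigr)_N=\dim_\kk R(-s)_s=1 .
\]
Since $(F)_N=\kk F$, this says that $F\in I_\Gamma$.
\end{proof}

The splitting also shows that $\delta_E,\delta,\mu$ is a basis of $\Der(F)$
whenever $\omega(\mu)\in\kk^*F$.

\section{Second Key Tool: The Canonical Derivation}

We now take $\delta=\delta_{f,g}$, with the notation and hypotheses of
Theorem~\ref{pencil}. Expanding the double cross product and using Euler's
formula gives
\begin{equation}\label{form}
\delta_E\wedge\delta=\delta_E\wedge(\nabla f\wedge\nabla g)
=mg\,\nabla f-nf\,\nabla g .
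\end{equation}
It remains to check the two hypotheses of Theorem~\ref{criterion}. The second
check is the Leibniz rule argument of \cite[Lemma 3.2]{DIMSV}, arranged so that
$F_k$ may have multiple factors.

\begin{lem}\label{canonical}
The eigenscheme $\Gamma$ is finite, and $\delta\in\Der(F)$.
\end{lem}

\begin{proof}
By \eqref{form}, at a point of $\Gamma$ either $f$ and $g$ both vanish, or
$\nabla f$ and $\nabla g$ are dependent. So $\Gamma$ is supported on the finite
set $V(f,g)\cup V(\nabla f\wedge\nabla g)$.

The derivation $\delta$ kills $f$ and $g$, hence also $F_k$, which is a
polynomial in $f$ and $g$. Let $q$ be an irreducible factor of $F$, and write
$F_k=q^eG$ with $e\ge1$ and $q\nmid G$. From $\delta(F_k)=0$ we get
$eG\,\delta(q)=-q\,\delta(G)$, so $q$ divides $\delta(q)$. As this holds for
every such $q$, the Leibniz rule gives $\delta(F)\in(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pencil}]
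By Lemma~\ref{canonical}, Theorem~\ref{criterion} applies to $F$ and
$\delta_{f,g}$, with $r=n+m-2$.
\end{proof}

\section{Examples}

Formula \eqref{form} says that $\omega(\theta)=mg\,\theta(f)-nf\,\theta(g)$. We
use it to work out two examples from \cite{DIMSV} by hand.

\subsection{First example}
Let $f=x^n-y^n$ and $g=y^n-z^n$ with $n\ge2$, so that $F=fg(f+g)$ defines the
Fermat arrangement. The derivation
\[
\delta_{f,g}=n^2\bigl((yz)^{n-1},(xz)^{n-1},(xy)^{n-1}\bigr)
\]
vanishes only at the three coordinate points. For
$\mu=(x^{n+1},y^{n+1},z^{n+1})$ we find
\[
\omega(\mu)=n^2fg\,\bigl((x^n+y^n)-(y^n+z^n)\bigr)=n^2F .
\]
So $\delta_E,\delta_{f,g},\mu$ is a basis of $\Der(F)$, and the exponents are
$(2n-2,n+1)$. The canonical derivation gives the smaller exponent for $n=2$ and
the larger one for $n\ge4$.

\subsection{Second example}
Let $f=xz$ and $g=z^2-xy$, which span a pencil of osculating conics. All its
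members are reduced, and $\delta_{f,g}=(x^2,-xy-2z^2,-xz)$ vanishes at a single
point. By \eqref{form} and Lemma~\ref{kerim},
\[
I_\Gamma=\bigl(z^3,\ x^2z,\ x(z^2+xy)\bigr).
\]
This ideal contains
\[
f^2=z\cdot x^2z,\qquad fg=x\cdot z^3-y\cdot x^2z,\qquad
g^2+3yzf=z\cdot z^3+y\cdot x(z^2+xy).
\]
Multiplying the last element by $g$ gives $g^3\in I_\Gamma$, and so
$(f,g)^3\subset I_\Gamma$. By Theorem~\ref{pencil}, any union of $k\ge3$ distinct
members of the pencil is free with exponents $(2,2k-3)$.

\end{document}
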